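\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\q}{\mathtt{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Aff}{\widehat{\mathfrak{S}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
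\newcommand{\ee}{\mathsf{e}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bX}{\mathsf{X}}
\newcommand{\bY}{\mathsf{Y}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\modu}{\textrm{-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\title[Elliptic Schur-Weyl duality for any number of strands]{Elliptic Schur-Weyl duality for any number of strands, and the skein category of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G=GL_N$ or $SL_N$. Jordan and Vazirani showed that, when $N$ divides $n$, the elliptic Schur-Weyl functor $F_n$ takes the basic $\cD_\q(G)$-module to the rectangular representation of the double affine Hecke algebra.

We determine $F_n$ on all strongly equivariant $\cD_\q(G)$-modules, for every $\q$ which is not a root of unity and, in the $SL_N$ case, for every $n$. On the appropriate summand it is an equivalence onto the modules satisfying one explicit relation (three for $SL_N$). We identify these modules in terms of a quantum torus and the symmetric group on $\gcd(n,N)$ letters. This proves the generalized Springer decomposition of the $SL_N$ skein category of the torus conjectured by Gunningham, Jordan and Vazirani.
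\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G=GL_N$ or $SL_N$, with $N\ge2$, and let $V$ be the defining representation of its quantum group. We work over $\CC$. We assume that $\q$ is not a root of unity, fix a logarithm of it, and put $v=\q^{1/N}$. Jordan \cite{J} attached to a module $M$ over the algebra $\cD_\q(SL_N)$ of quantum differential operators the space
$$F_n(M)=(V^{\otimes n}\otimes M)^{inv},$$
with an action of a double affine Hecke algebra (DAHA). For $GL_N$ one takes $n=kN$ and inserts a factor $\det^{-k}$ \cite{JV}. In the $GL$ case the algebra which acts is the $GL_n$ DAHA $\HH$, at $(q,t)=(v^{-2n},v^N)$. In the $SL$ case it is a cocycle twist $\HH^\natural$ of $\HH$, from which the $SL_n$ DAHA is obtained by specializing the central elements $X_1\cdots X_n$ and $Y_1\cdots Y_n$.

The main theorem of Jordan and Vazirani \cite{JV} evaluates this functor on one module: for $n=kN$, the space $F_n(\cO_\q(G))$ is the irreducible rectangular representation. If $N\nmid n$ then this space is zero. In this paper we determine which DAHA-modules arise from $F_n$, and we describe the category they form.

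The functor only sees the strongly equivariant part of $M$, so we consider it on the category $\cC_G$ of strongly equivariant modules. The center of $SL_N$ gives a decomposition $\cC_{SL_N}=\bigoplus_{a\in\ZZ/N}\cC_a$, and $F_n$ vanishes on $\cC_a$ unless $a\equiv n$. Put $\{a\}=v^a-v^{-a}$, let $p_r$ denote the power sums, and define symmetric polynomials $\varepsilon_j$ in $n$ variables by
\begin{equation}\label{eq-eps}
\sum_{j\ge0}\varepsilon_j\,(-u)^j=\exp\Big(-\sum_{r\ge1}\frac{\{Nr\}}{\{nr\}}\,\frac{p_ru^r}{r}\Big).
\end{equation}
Let $\TT_m$ be the quantum torus generated by commuting $X_1^{\pm1},\dots,X_m^{\pm1}$ and commuting $Y_1^{\pm1},\dots,Y_m^{\pm1}$, with relations
$$X_iY_j=v^{2(m\delta_{ij}-1)}Y_jX_i,\qquad X_1\cdots X_m=Y_1\cdots Y_m=1.$$
We prove the following (see Theorem \ref{thm-main}).

\begin{theorem*}\leavevmode
\begin{enumerate}
\item For $n=kN$, the functor $F_n$ is an equivalence from $\cC_{GL_N}$ to the category of $\HH$-modules on which $\varepsilon_{N+1}(Y)=0$.
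\item For every $n\ge1$, the functor $F_n$ is an equivalence from $\cC_n\subset\cC_{SL_N}$ to the category of $\HH^\natural$-modules on which
$$\varepsilon_{N+1}(Y)=0,\qquad \varepsilon_N(X)=\varepsilon_N(Y)=1.$$
\item Let $m=\gcd(n,N)$ and $d=N/m$. Then $\cC_n$ is a direct sum of $d^2$ copies of $(\TT_m\rtimes\Sym_m)\modu$.
\end{enumerate}
\end{theorem*}

In particular $F_n$ takes every irreducible object of these categories to an irreducible module. When $N\mid n$, the relations in (1) and (2) generate the annihilator of the rectangular representation. So the module computed in \cite{JV} determines the whole image of the functor.

The proof compares the DAHA with the skein algebra $A_n$ of the torus with $n$ marked points, which acts naturally on $F_n$. We show that $A_n$ is nonzero and is spanned by braids. On the algebraic side, we show that $\varepsilon_{N+1}(Y)$ generates a maximal ideal of $\HH$, using a description of its weights by juggling patterns. These play the role of the periodic tableaux of \cite{JV}. Finally, the simple quotient keeps its Morita class under $(n,N)\mapsto(N,n)$ and $(n,N)\mapsto(n,N-n)$. The Euclidean algorithm then reduces us to $(m,0)$, where the DAHA is a smash product.

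\subsection{Relation to skein theory}
The closest earlier results are those of Gunningham, Jordan and Vazirani \cite{GJV1,GJV2}. For generic $\q$ and $N\mid n$, they prove that the DAHA surjects onto $A_n$, isomorphically if $n=N$ \cite[Corollaries 1.15, 1.17]{GJV2}. For generic $\q$ they also find projective generators of $\cC_G$, and they describe $\cC_{GL_N}$, the summand $\cC_0$, and all of $\cC_{SL_2}$. They conjecture a description of the other summands \cite[Conjecture 1.11]{GJV2}, as the $SL_N$ case of a quantum generalized Springer decomposition \cite[Conjecture 1.10]{GJV1}. We prove the $SL_N$ conjecture in Corollary \ref{cor-springer}.

Thus the new assertions are the surjectivity and the description of $\cC_n$ when $N\nmid n$ (beyond $SL_2$), the explicit kernel, and the extension to every $\q$ which is not a root of unity. Our proofs do not rely on these theorems of \cite{GJV1,GJV2}.

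For the HOMFLYPT skein algebra with a base string and independent parameters, Morton and Samuelson \cite{MS} proved the analogous surjectivity, and Bittmann, Chandler, Mellit and Novarini \cite{BCMN} proved injectivity. We take from \cite{MS} the idea of eliminating a closed curve by sliding it around the torus.

\subsection{The rational analogue}
Several of our steps are modelled on results for rational Cherednik algebras. Losev \cite{Lo} classified their two-sided ideals in type $A$. Wilcox \cite{Wi} related their minimally supported modules to a symmetric group. The symmetry in $n$ and $N$ is due in that setting to Calaque, Enriquez and Etingof \cite{CEE} and to Etingof, Gorsky and Losev \cite{EGL}. Their proofs use equivariant $D$-modules, whereas ours uses Macdonald duality. The only input we need from the rational theory is the bound on supports in Theorem \ref{thm-support}.

\subsection{Outline}
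Section \ref{sec-comb} treats juggling weights. Section \ref{sec-quantum} recalls skein categories, derives a relation in $A_n$, and shows that $A_n\neq0$. Section \ref{sec-daha} collects facts on the DAHA. In Section \ref{sec-ideal} we construct the simple quotient, and in Section \ref{sec-euclid} we find its Morita class. Section \ref{sec-main} contains the main results.

\section{Combinatorics in type $A$: affine permutations and juggling weights}\label{sec-comb}

Throughout, $n,N\ge1$ unless stated otherwise, and
$$t=v^N,\qquad m=\gcd(n,N),\qquad n'=n/m,\qquad d=N/m.$$
When we vary $n$ and $N$, the number $v$ stays fixed. We write $e_j$ for the elementary symmetric polynomials.

\subsection{Juggling weights}
Let $\Aff_n$ be the group of bijections $w:\ZZ\to\ZZ$ with $w(i+n)=w(i)+n$. It contains $\pi:i\mapsto i+1$, the simple reflections $s_i$ (if $n\geq2$), and the translations $D^\lambda$ for $\lambda\in\ZZ^n$, given by $D^\lambda(i)=i+n\lambda_i$ for $1\le i\le n$. Put
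$$\Y=\CC[Y_1^{\pm1},\dots,Y_n^{\pm1}],\qquad \Gamma=\Y^{\Sym_n}.$$
Define $Y_i$ for all $i\in\ZZ$ by $Y_{i+n}=v^{2n}Y_i$, and let $\Aff_n$ act by $w(Y_i)=Y_{w(i)}$. A \emph{weight} is a point of $\Spec\Y$, that is, a sequence $(y_i)_{i\in\ZZ}$ in $\CC^\times$ with $y_{i+n}=v^{2n}y_i$.

\begin{definition}
For $f\in\Aff_n$, let $\Sigma_f$ be the set of weights with $y_{f(i)}=t^2y_i$ for all $i$. Call $f$ a \emph{juggling pattern} (compare \cite{BEGW}) if $f(i)>i$ for all $i$. The set $\Sigma$ of \emph{juggling weights} is the union of the $\Sigma_f$ over all juggling patterns $f$.
\end{definition}

\begin{example}
The weights of the rectangular representation are read off from standard periodic tableaux on an $N\times\infty$ strip \cite{JV}. They are juggling weights: let $f(i)$ be the entry to the right of $i$.
\end{example}

Let $\cF$ be the set of $f\in\Aff_n$ with $f^{n'}(i)=i+n'N$ for all $i$, and let $\cF^+$ be the set of juggling patterns in $\cF$. Note that $\pi^N\in\cF^+$. Put $\Sigma^\circ=\bigcup_{f\in\cF^+}\Sigma_f$.

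\begin{lemma}\label{lem-patterns}\leavevmode
\begin{enumerate}
\item The set $\cF$ is a single conjugacy class of $\Aff_n$.
\item For $f\in\cF$, the elements $Y_{f(i)}-t^2Y_i$ generate a prime ideal $\fp_f$ of dimension $m$, and $w\fp_f=\fp_{wfw^{-1}}$. We have $Y_j-Y_i\in\fp_f$ only if $j=i$, and $Y_j-t^2Y_i\in\fp_f$ only if $j=f(i)$. In particular $\fp_f$ determines $f$.
\item The set $\Sigma$ is closed of dimension $m$. Its $m$-dimensional components are the $\Sigma_f$ with $f\in\cF^+$.
\item Let $n'>1$, $f\in\cF^+$ and $i\in\ZZ$. There is $w\in\Aff_n$ such that $w(f(j))<w(j)$ exactly when $j\equiv i\bmod n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\cF$, and let $(a,b)\in\ZZ^2$ act on $\ZZ$ by $i\mapsto f^a(i)+bn$. The $n'$th power of $(a,b)$ is the shift by $n'(aN+bn)$. Hence $\ZZ^2/\ZZ(n',-d)\cong\ZZ$ acts freely. The subgroup generated by $(0,1)$ has index $n'$ and $n$ orbits, so the whole group has $m$ orbits. Any two such actions are isomorphic, which gives (1). A point of $\Sigma_f$ is given by one free coordinate in each orbit, and $(a,b)$ multiplies coordinates by the faithful character $v^{2(aN+bn)}$. This gives (2).

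Suppose $\Sigma_f\ne\emptyset$. If $i$ lies in a cycle of $f$ modulo $n$ of length $l$, with $f^l(i)=i+cn$, then $lN=cn$. Thus $n'\mid l$, and $\sum_{i=1}^n(f(i)-i)=nN$. Only finitely many juggling patterns have this sum. The dimension of $\Sigma_f$ is the number of cycles, so it is at most $m$, with equality only if $f\in\cF$. This gives (3).

For (4), consider real sequences with $h_{j+n}=h_j+n$. The $n$ differences $h_{f(j)}-h_j$ can be prescribed freely, subject to having sum $n'N$ over each cycle. Choose them negative for $j\equiv i$ and positive otherwise, and perturb so that the $h_j$ are distinct. Take $w$ with $w(j)<w(j')$ if and only if $h_j<h_{j'}$.
\end{proof}

\subsection{A symmetry between $n$ and $N$}
Let $Z$ be the variety of pairs $(y,z)$ of multisets in $\CC^\times$, of sizes $n$ and $N$, such that
\begin{equation}\label{eq-Z}
\{Nr\}\,p_r(y)=\{nr\}\,p_r(z)
\end{equation}
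for all $r\ge1$. The definition is symmetric under exchanging $(n,y)$ with $(N,z)$. Viewing multisets as elements of the group ring $\ZZ[\CC^\times]$, we can rewrite it as
\begin{equation}\label{eq-div}
([v^N]-[v^{-N}])\,y=([v^n]-[v^{-n}])\,z.
\end{equation}
So \eqref{eq-Z} holds for all $r\in\ZZ$. The $p_r$ with $r\in\ZZ$ generate the symmetric Laurent polynomials, so $(y,z)\mapsto y$ identifies $Z$ with a closed subvariety of $\Spec\Gamma$. Let $Z^\circ$ be the union of its $m$-dimensional components.

\begin{lemma}\label{lem-Z}\leavevmode
\begin{enumerate}
\item $Z$ is the common zero set of the $\varepsilon_j$ with $j>N$. On $Z$ we have $\varepsilon_j(y)=e_j(z)$ and $e_n(y)^N=e_N(z)^n$.
\item A weight lies in $\Sigma$ if and only if each window $\{y_{i+1},\dots,y_{i+n}\}$ lies in $Z$.
\item The finite map $\Spec\Y\to\Spec\Gamma$ takes $\Sigma$ onto $Z$, and $\Sigma^\circ$ onto $Z^\circ$.
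\end{enumerate}
\end{lemma}

\begin{proof}
(1) Newton's identities give $\varepsilon_j(y)=e_j(z)$ on $Z$. Conversely, if \eqref{eq-eps} is a polynomial in $u$ at $y$, its inverse roots form a multiset $z$ satisfying \eqref{eq-div}. Choose a function $\ell:\CC^\times\to\CC$ with $v^{\ell(c)}=c$ and $\ell(vc)=\ell(c)+1$. Applying $\ell$ to \eqref{eq-div} shows that $z$ has size $N$. Applying $\ell^2$ gives $N\sum\ell(y_i)=n\sum\ell(z_j)$, which implies the last formula.

(2) Setting $b^{(i)}=[v^{N-n}]z$, we see that the $i$th window lies in $Z$ if and only if
\begin{equation}\label{eq-b}
([v^{2n}]-1)\,b^{(i)}=([t^2]-1)\big([y_{i+1}]+\dots+[y_{i+n}]\big)
\end{equation}
has a solution with nonnegative coefficients. If $y\in\Sigma_f$ for a juggling pattern $f$, then $\sum_{j\le i<f(j)}[y_{f(j)}]$ is such a solution.

For the converse, note that $[v^{2n}]-1$ is not a zero divisor, so solutions are unique. If \eqref{eq-b} is solvable for one $i$, it is solvable for all $i$, and
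$$b^{(i)}=b^{(i-1)}-[y_i]+[t^2y_i],\qquad b^{(i+n)}=[v^{2n}]\,b^{(i)}.$$
Fix $c\in\CC^\times$. The coefficient of $[c]$ in $b^{(i)}$ is zero for large $|i|$. It rises by one at each $i$ with $t^2y_i=c$, and falls by one at each $j$ with $y_j=c$. If it is never negative, then the $l$th rise comes before the $l$th fall. Sending the former to the latter, for all $c$ and $l$, defines a juggling pattern $f$ with $y\in\Sigma_f$.

(3) Given a point of $Z$, order $y_1,\dots,y_n$ so that $y_j=t^2y_i$ implies $i<j$. Then for each $c$ all rises in $[1,n]$ come before all falls. Since $b^{(0)}$ and $b^{(n)}$ are nonnegative, so is every $b^{(i)}$, and $y\in\Sigma$ by (2). The last claim follows from Lemma \ref{lem-patterns}(3).
\end{proof}

\section{Quantum algebras: $\cD_\q(G)$-modules and skein categories}\label{sec-quantum}

\subsection{The skein category of the torus}
For an oriented surface $S$, the objects of $\Sk(S)$ are finite sets of framed points, colored by finite-dimensional integrable modules of the quantum group. Morphisms are linear combinations of colored ribbon graphs in $S\times[0,1]$, modulo the relations which hold in a ball. As in \cite{JV}, the ribbon element $\nu$ acts on a module of highest weight $\lambda$ by $\q^{\langle\lambda+2\rho,\lambda\rangle}$. A module $W$ defines an object, placed in a fixed disc, and every object is isomorphic to one of these.

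By \cite{BBJ1,BBJ2,Co}, the category $\cC_G$ is equivalent to the category of linear functors $\Sk(T^2)\to\mathrm{Vect}$, with $M$ corresponding to $W\mapsto(W\otimes M)^{inv}$; see also \cite[Section 1.2]{JV}. We use only this description. Put
$$\VV_n=V^{\otimes n}\ \ (G=SL_N),\qquad \VV_n={\det}^{-k}\otimes V^{\otimes n}\ \ (G=GL_N,\ n=kN),$$
and let $A_n=\End_{\Sk(T^2)}(\VV_n)$. Then $F_n$ is evaluation at $\VV_n$, and it takes values in $A_n\modu$.

The center of $G$ grades modules by $\ZZ/N$ or $\ZZ$, with $V$ in degree one. There are no morphisms between objects of different degrees. For $SL_N$, the summand $\cC_a$ consists of the functors supported in degree $a$. For $GL_N$, all objects of degree $a\neq0$ vanish in $\Sk(T^2)$: an essential loop colored by $\det$ is invertible, and carrying it across the torus multiplies it by $\q^{\pm2a}$.

The algebra $A_n$ contains the standard generators $\bT_i,\bX_i,\bY_i$ of the elliptic braid group \cite[Section 4.2]{JV}, which we frame by a constant vector field. Here $\bT_i$ is the braiding. The braids $\bX_i$ and $\bY_i$ carry the $i$th point around two transverse annuli containing the disc, in the directions for which $\bT_i\bX_i\bT_i=\bX_{i+1}$ and $\bT_i\bY_i\bT_i=\bY_{i+1}$. The framing in \cite{J,JV} differs from ours by a rescaling of the $\bX_i$ and $\bY_i$.

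\subsection{The annulus}
Let $\cA$ be the skein category of the annulus, which is monoidal under radial stacking. Coloring the axis by a module $M$ in the BGG category of the quantum group turns $g\in\cA(W,W')$ into a homomorphism $g_M:W\otimes M\to W'\otimes M$. This is functorial in $g$ and natural in $M$, and
$$(1_U\otimes g)_M=1_U\otimes g_M,\qquad (g\otimes1_U)_M=g_{U\otimes M}.$$
Put $z_j(\lambda)=\q^{2\langle\lambda+\rho,\epsilon_j\rangle}$, where $\epsilon_1,\dots,\epsilon_N$ are the weights of $V$. We recall three standard facts.
\begin{itemize}
\item $\cA(\one,\one)$ is spanned by core loops. Suitably oriented, the loop colored by $W$ acts on a module of highest weight $\lambda$ by the character of $W$ evaluated at $z(\lambda)$. Let $P_r$ be the combination of loops with character $p_r$.
\item The rotation $\bY\in\cA(V,V)$ acts by $\nu_{V\otimes M}(1\otimes\nu_M^{-1})$. If $M$ has highest weight $\lambda$, its eigenvalue on a summand of highest weight $\lambda+\epsilon_j$ is therefore $v^{N-1}z_j(\lambda)$ for $SL_N$, and $v^Nz_j(\lambda)$ for $GL_N$.
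\item A morphism $g$ is determined by the $g_M$ with $M$ finite-dimensional. Indeed, $\cA(W,W')=\Hom(W,W'\otimes\cO_\q(G))$ \cite{BBJ1,Co}, and the action on $M$ is through the Rosso map $\cO_\q(G)\to U_\q(\mathfrak g)$, which is injective \cite{BS}.
\end{itemize}

\begin{proposition}\label{prop-loops}
Put $\widetilde\bY_i=v^{2i-1-n}\bY_i$ for $SL_N$, and $\widetilde\bY_i=v^{-n}\bY_i$ for $GL_N$. Then $\varepsilon_{N+1}(\widetilde\bY)=0$ in $A_n$, and for $SL_N$ also $\varepsilon_N(\widetilde\bY)=1$. The same holds with $\bX$ in place of $\bY$.
\end{proposition}

\begin{proof}
Let $P^{(i)}_r$ be the copy of $P_r$ in the $\bY$-annulus which encloses the first $i$ points. For $SL_N$ we have $z_l(\lambda+\epsilon_j)=v^{2N\delta_{jl}-2}z_l(\lambda)$. Comparing eigenvalues gives
$$v^rP_r^{(i)}-v^{-r}P_r^{(i-1)}=\{Nr\}\,\bY_i^r,$$
a form of Morton's identity \cite{Mor}. Multiply by $v^{r(2i-1-n)}$ and sum over $i$. On the torus $P_r^{(n)}$ is isotopic to $P_r^{(0)}$, so
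$$\{nr\}\,P_r^{(0)}=\{Nr\}\,p_r(\widetilde\bY).$$
For $GL_N$ we have instead $P_r^{(i)}-P_r^{(i-1)}=\{Nr\}\bY_i^r$, and crossing the point $\det^{-k}$ gives $P_r^{(n)}=v^{2nr}P_r^{(0)}$. The same formula results. By Newton's identities, $\varepsilon_j(\widetilde\bY)$ is the loop colored by $\bigwedge^j_\q V$, which proves the claims. For $\bX$, use the other annulus.
\end{proof}

\subsection{Nonvanishing}
If $N\mid n$, then $A_n\ne0$ because $F_n(\cO_\q(G))\neq0$. For other $n$ we construct a linear functional on $A_n$ from Verma modules.

\begin{proposition}\label{prop-nonzero}
For $G=SL_N$ and every $n\ge0$, we have $A_n\neq0$.
\end{proposition}

\begin{proof}
Define $\lambda$ by $\lambda+\rho=\rho/N$, so that $z_j(\lambda)=v^{N+1-2j}$. These numbers lie in distinct cosets of $t^{2\ZZ}$. Hence the Verma modules $M_\mu$ with $\mu-\lambda$ integral are simple, and $W\otimes M_\mu$ is the direct sum of the $M_{\mu+\beta}$ over the weights $\beta$ of $W$. Put
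$$c_j=\Big\lfloor\frac{j+n-1}{N}\Big\rfloor,\qquad\lambda'=\lambda+\sum_jc_j\epsilon_j.$$
Since $\sum c_j=n$, there are maps $\iota:M_{\lambda'}\to\VV_n\otimes M_\lambda$ and $p:\VV_n\otimes M_\lambda\to M_{\lambda'}$ with $p\iota=1$. Moreover $z_j(\lambda')=v^{N+1-2(j+n-Nc_j)}$, so $z(\lambda')$ is a permutation of $z(\lambda)$.

For $\mu=\lambda,\lambda'$, we claim that the functor $\Phi_\mu(W)=\Hom(M_\mu,W\otimes M_\mu)$ on $\cA$ is simple. The space $\Phi_\mu(V^{\otimes l})$ is zero unless $N\mid l$. In that case it has a basis indexed by the words $j_1\cdots j_l$ in which $1,\dots,N$ occur equally often. The operator $v^{2i}\bY_i$ acts on such a vector by $v^{N+1}t^{2c}z_{j_i}(\mu)$, where $c$ counts the earlier occurrences of $j_i$. These eigenvalues determine the word. If $j_i\ne j_{i+1}$, the intertwiner of the affine Hecke algebra (recalled in Section \ref{sec-GL}) acts invertibly and exchanges the two letters. So $\Phi_\mu(V^{\otimes l})$ is irreducible over $\cA(V^{\otimes l},V^{\otimes l})$. Now $\one$ is a summand of each such $V^{\otimes l}$, we have $\Phi_\mu(\one)=\CC$, and every simple module is a summand of a tensor power of $V$. The claim follows.

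Being simple, $\Phi_\mu$ is the unique simple quotient of $\cA(\one,-)\otimes_{\cA(\one,\one)}\Phi_\mu(\one)$. Core loops act by the same scalars on $M_\lambda$ and $M_{\lambda'}$. So there is an isomorphism $\theta:\Phi_{\lambda'}\to\Phi_\lambda$ with $\theta_\one=1$.

We now cut the torus along a circle. The gluing formula for skein modules (see \cite{Co,GJS}) presents $A_n$ as the quotient of $\bigoplus_W\cA(\VV_n\otimes W,W\otimes\VV_n)$ by the relations
$$h\circ(1\otimes g)=(g\otimes1)\circ h,\qquad h\in\cA(\VV_n\otimes W',W\otimes\VV_n),\quad g\in\cA(W,W').$$
For such $h$, define $\widehat h:\Phi_\lambda(W')\to\Phi_{\lambda'}(W)$ by
$$\widehat h(\phi)=(1_W\otimes p)\circ h_{M_\lambda}\circ(1\otimes\phi)\circ\iota.$$
The two sides of a relation give $\widehat h\,\Phi_\lambda(g)$ and $\Phi_{\lambda'}(g)\,\widehat h$. By naturality of $\theta$ and cyclicity of the trace, the functional $h\mapsto\tr(\theta_W\widehat h)$, defined when $W'=W$, descends to $A_n$. Its value on the identity is $p\iota=1$.
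\end{proof}

\section{Double affine Hecke algebras of type $A$}\label{sec-daha}

In this section $N=0$ is allowed. General references are \cite{Ch,M2}.

\subsection{The $GL_n$ algebra}\label{sec-GL}
Let $\HH=\HH_{n,N}$ be the algebra $\HH_{q,t}(GL_n)$ of \cite{JV}, at $q=v^{-2n}$ and $t=v^N$. It is the subalgebra of $\operatorname{Frac}(\Y)\rtimes\Aff_n$ generated by $\Y$, $\pi^{\pm1}$ and
\begin{equation}\label{eq-T}
T_i=t+\frac{tY_i-t^{-1}Y_{i+1}}{Y_i-Y_{i+1}}\,(s_i-1).
\end{equation}
These operators preserve $\Y$, giving the polynomial representation. The elements $T_w$, $w\in\Aff_n$, form a basis of $\HH$ as a left or right $\Y$-module. We put $X_1=\pi T_{n-1}^{-1}\cdots T_1^{-1}$ and $X_{i+1}=T_iX_iT_i$.

The intertwiners $\varphi_i=(tY_i-t^{-1}Y_{i+1})s_i$ lie in $\HH$. Multiplying them and $\pi^{\pm1}$ along reduced words gives elements $\varphi_w$ with $\varphi_wg=w(g)\varphi_w$ for $g\in\Y$. They are triangular with respect to the $T_w$, and the diagonal entries are products of differences $Y_i-Y_j$ with $i\ne j$. Up to a nonzero scalar,
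\begin{equation}\label{eq-Delta}
\Delta_w:=\varphi_{w^{-1}}\varphi_w=\prod(Y_j-t^2Y_i)(Y_i-t^2Y_j),
\end{equation}
where the product is over the pairs $i<j$ with $w(i)>w(j)$, modulo simultaneous shift by $n$.

\begin{lemma}\label{lem-noeth}
The algebra $\HH$ is left Noetherian.
\end{lemma}

\begin{proof}
Filter $\HH$ by the length of $w$. In the associated graded algebra, $T_wg=w(g)T_w$, and $T_wT_{w'}$ equals $T_{ww'}$ if lengths add and zero otherwise. Let $S$ be the subalgebra generated by $\Y$ and the commuting elements $T_{D^\omega}$, where $\omega\in\{0,1\}^n$ or $\omega=(-1,\dots,-1)$. It is a quotient of an iterated skew polynomial ring, so it is Noetherian.

For $b\in\Sym_n$, the length of $D^\lambda b$ is $\sum_{i<j}|\lambda_i-\lambda_j+c_{ij}|$, with $c_{ij}\in\{0,\pm1\}$ depending only on $b$. Suppose that the sorted entries of $\lambda$ have a gap of size at least $2$, and let $\omega$ be the indicator of the entries above the gap. Then $T_{D^\lambda b}=T_{D^\omega}T_{D^{\lambda-\omega}b}$. This identity also holds for $\omega=\pm(1,\dots,1)$ and any $\lambda$. Hence the associated graded algebra is a finitely generated left $S$-module.
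\end{proof}

\subsection{$SL$ modifications}\label{sec-twist}
Grade $\HH$ by $\ZZ^2$, with $\deg\pi=(1,0)$, $\deg Y_i=(0,1)$ and $\deg T_i=0$. For a $\ZZ^2$-graded algebra $B$, let $B^\natural$ be the same space with the product
$$a*b=v^{a_2b_1-a_1b_2}\,ab,\qquad\deg a=(a_1,a_2),\quad\deg b=(b_1,b_2).$$
The algebras $B$ and $B^\natural$ have the same graded ideals. In the presentation of $\HH$, twisting only replaces $\pi Y_i\pi^{-1}=Y_{i+1}$ by $\pi Y_i\pi^{-1}=v^{-2}Y_{i+1}$. So $\HH^\natural$ has the presentation of the $SL_n$ DAHA in \cite[Section 4.4]{JV}, without the two relations making $\pi^n=X_1\cdots X_n$ and $Y_1\cdots Y_n$ scalars. These two elements are central in $\HH^\natural$.

\begin{lemma}\label{lem-base}
The algebras $\HH_{m,0}$ and $\TT_m\rtimes\Sym_m$ are simple. The center of $\HH_{m,0}^\natural$ is $\CC[\xi^{\pm1},\eta^{\pm1}]$, where $\xi=X_1\cdots X_m$ and $\eta=Y_1\cdots Y_m$. Specializing $\xi$ and $\eta$ to any nonzero scalars gives an algebra isomorphic to $\TT_m\rtimes\Sym_m$.
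\end{lemma}

\begin{proof}
Here $t=1$, so $\HH_{m,0}$ is the smash product of $\Sym_m$ with the quantum torus $X_iY_j=v^{2m\delta_{ij}}Y_jX_i$. This torus and $\TT_m$ are simple, because their commutation forms are nondegenerate. The group $\Sym_m$ acts faithfully on their lattices of monomials, hence by outer automorphisms. So the smash products are simple \cite[Chapter 2]{Mon}.

After twisting, the relation becomes $X_iY_j=v^{2(m\delta_{ij}-1)}Y_jX_i$. An element commuting with all monomials has no component along $w\ne1$, so it is a combination of central monomials. These are the $\xi^a\eta^b$. For the last claim, rescale the $X_i$ and the $Y_i$.
\end{proof}

\subsection{Spherical subalgebras}
Let $\ee_+$ and $\ee_-$ be the idempotents of the finite Hecke algebra for the characters $T_i\mapsto t$ and $T_i\mapsto-t^{-1}$. They commute with symmetric Laurent polynomials in $X$ or in $Y$. In the polynomial representation,
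$$\ee_+\Y=\Gamma,\qquad \ee_-\Y=\delta\,\Gamma,\qquad\text{where }\delta=\prod_{1\le i<j\le n}(tY_i-t^{-1}Y_{j}).$$
On $\Gamma$, the $e_j(X)$ act by the Macdonald operators
\begin{equation}\label{eq-mac}
e_j(X)=\sum_{|I|=j}\ \prod_{a\in I,\,b\notin I}\frac{t^{-1}Y_a-tY_b}{Y_a-Y_b}\ D^{I},
\end{equation}
where $I\subset\{1,\dots,n\}$ is identified with its indicator vector.

We need the next statement at our special parameters. The leading term argument follows the one used for Coulomb branches in \cite[Section 6]{BFN}.

\begin{proposition}\label{prop-gen}
For $\ee=\ee_\pm$, the algebra $\ee\HH\ee$ is generated by the elements $p_r(X)\ee$ and $p_r(Y)\ee$, $r\in\ZZ$.
\end{proposition}

\begin{proof}
Replacing $t$ by $-t^{-1}$ preserves the presentation of $\HH$ and exchanges $\ee_+$ with $\ee_-$. The argument below applies to either value, so let $\ee=\ee_+$. Let $B$ be the subalgebra generated by the given elements. Each $h\in\ee\HH\ee$ acts on $\Gamma$ by a difference operator $\sum_\mu\sigma_\mu(h)D^\mu$, with rational coefficients. We compare exponents $\mu$ through their dominant rearrangements, in the dominance order.

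Let $\lambda$ be dominant, with stabilizer $\Sym_\lambda$. Write $\lambda=\omega_{k_1}+\dots+\omega_{k_s}+\lambda_n\omega_n$, where $\omega_k=(1^k,0^{n-k})$ and $n>k_1\ge\dots\ge k_s\geq 1$. Put
$$E_\lambda=e_{k_1}(X)\cdots e_{k_s}(X)\,e_n(X)^{\lambda_n}\,\ee.$$
By \eqref{eq-mac}, its exponents are at most $\lambda$, and $\sigma_\lambda(E_\lambda)\ne0$. Let $u=u_\lambda\in D^\lambda\Sym_n$ be the shortest element of $\Sym_nD^\lambda\Sym_n$. By triangularity of the Satake isomorphism, $\ee T_u\ee$ is a nonzero multiple of $E_\lambda$ plus a combination of the $E_\mu$ with $\mu<\lambda$.

The basis theorem gives $\ee\HH\ee=\sum_\lambda\ee\Y T_{u_\lambda}\ee$. If $\ee_\lambda$ is the symmetrizer of $\Sym_\lambda$, then $T_u\ee=\ee_\lambda T_u\ee$ and $\ee_\lambda\Y\ee_\lambda=\Y^{\Sym_\lambda}\ee_\lambda$. Therefore
\begin{equation}\label{eq-span}
\ee\HH\ee=\sum_\lambda\ee\,\Y^{\Sym_\lambda}\,T_{u_\lambda}\ee.
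\end{equation}
On $\Gamma$, the operator $T_u$ is $cD^\lambda$ plus terms with exponents less than $\lambda$, for a rational function $c$. Also $\ee=\sum_{w\in\Sym_n}w\circ\kappa$ for a rational function $\kappa$. So for $g\in\Y^{\Sym_\lambda}$, the exponents of $\ee gT_u\ee$ are at most $\lambda$, and
$$\sigma_\lambda(\ee gT_u\ee)=\sum_{w\in\Sym_\lambda}w(\kappa gc)=g\,\sigma_\lambda(\ee T_u\ee).$$
This is nonzero if $g\neq0$. Looking at maximal terms in \eqref{eq-span}, we see that an element with all exponents less than $\lambda$ lies in the sum of the terms with $\mu<\lambda$. By induction on $\lambda$, it remains to find, for each $g\in\Y^{\Sym_\lambda}$, an element $b\in B$ with exponents at most $\lambda$ and $\sigma_\lambda(b)=g\,\sigma_\lambda(E_\lambda)$.

Put $\mu_j=\omega_{k_1}+\dots+\omega_{k_j}$. For $g_0,\dots,g_s\in\Gamma$, the element
$$b=g_0\,e_{k_1}(X)\,g_1\cdots e_{k_s}(X)\,g_s\,e_n(X)^{\lambda_n}\ee$$
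realizes $g=\prod_jD^{\mu_j}(g_j)$. Such products span the algebra generated by the $D^{\mu_j}(\Gamma)$. This algebra contains $\Gamma$ and
$$D^{\mu_j}(p_r)-D^{\mu_{j-1}}(p_r)=v^{2nr(j-1)}(v^{2nr}-1)\,p_r(Y_1,\dots,Y_{k_j})$$
for all $j\ge1$ and $r\in\ZZ$. Hence it is all of $\Y^{\Sym_\lambda}$.
\end{proof}

\section{Weight modules and two-sided ideals}\label{sec-ideal}

Let $N\geq1$. For a two-sided ideal $I\subset\HH$, let $\cV(I)$ be the set of weights on which $I\cap\Y$ vanishes.

\subsection{A lower bound}
The degenerate DAHA is generated by $\Aff_n$ and commuting elements $x_i$, $i\in\ZZ$, with relations
$$x_{i+n}=x_i+n,\quad \pi x_i=x_{i+1}\pi,\quad s_ix_i=x_{i+1}s_i-N,\quad s_ix_j=x_js_i\ \ (j\not\equiv i,i+1).$$
It is the Cherednik algebra of $\Sym_n$ acting on the torus $\Spec\CC[\ZZ^n]$, with parameter $c=\pm N/n$ according to conventions \cite{Et}.

\begin{theorem}[\cite{BEG,BE,Wi}]\label{thm-support}
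A nonzero module for the degenerate DAHA which is finitely generated over $\CC[\ZZ^n]$ has support of dimension at least $m$.
\end{theorem}

Indeed, by \cite[Theorem 1.4(3)]{Wi}, the support is a union of closures of stabilizer strata, and the rational Cherednik algebra of each stabilizer which occurs has a nonzero finite-dimensional module. By \cite[Theorem 1.2]{BEG}, each factor of such a stabilizer is $\Sym_1$ or $\Sym_{n'}$, since $c$ has denominator $n'$. The dimension of the stratum is the number of factors, which is at least $n/n'=m$.

\begin{proposition}\label{prop-bound}
If $I\neq\HH$, then $\dim\cV(I)\ge m$.
\end{proposition}

\begin{proof}
We first find a weight module killed by $I$. Let $\fp$ be a minimal prime over $I\cap\Y$. The module $(\HH/I)\otimes_\Y\Y_\fp$ is nonzero, and a power of $\fp$ kills it on the right. So it stays nonzero modulo $\fp$. Hence $1$ is not a torsion element of the right $\Y/\fp$-module $Q=\HH/(I+\HH\fp)$. Write $Q$ as a countable increasing union of finitely generated submodules containing $1$. By generic freeness, for each of them $1$ is nonzero in the fibers over a dense open set of weights. Since $\CC$ is uncountable, some weight $y$ lies in all these sets. The fiber $M$ of $Q$ at $y$ is a nonzero $\HH/I$-module, generated by a vector $u$ of weight $y$.

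The module $M$ is a quotient of $\HH\otimes_\Y\CC_y$. So it is the sum of its generalized weight spaces, and its weights lie in the $\Aff_n$-orbit $\Omega$ of $y$. Each of these spaces has dimension at most $n!$, because the stabilizer of $y$ contains no nonzero translation. All weights of $M$ lie in $\cV(I)$.

Next we pass to the degenerate DAHA by Lusztig's method \cite[Section 9]{Lu}; compare \cite{VV}. Choose a function $a:\CC^\times\to\CC$ such that, for $r\in\ZZ$, we have $a(c)-a(c')=r$ if and only if $c/c'=v^{2r}$. Let $\widehat\Y$ be the product of the completions of $\Y$ at the points of $\Omega$. Divided differences preserve $\widehat\Y$, so $\widehat\HH=\bigoplus_w\widehat\Y\,T_w$ is a subalgebra of $\operatorname{Frac}(\widehat\Y)\rtimes\Aff_n$. It acts on $\widehat\HH\otimes_\HH M=\widehat\Y\otimes_\Y M=M$.

Let $x_i\in\widehat\Y$ have component $a(y'_i)+\log(Y_i/y'_i)$ at $y'\in\Omega$. Then $x_{i+n}=x_i+n$ and $w(x_i)=x_{w(i)}$. By the choice of $a$, the elements $x_i-x_{i+1}$ and $x_i-x_{i+1}+N$ are unit multiples of $Y_i-Y_{i+1}$ and $tY_i-t^{-1}Y_{i+1}$ respectively. So by \eqref{eq-T},
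$$\bar s_i:=1+\frac{x_i-x_{i+1}+N}{x_i-x_{i+1}}(s_i-1)\ \in\ 1+\widehat\Y\,(T_i-t).$$
This is the usual formula for the polynomial representation of the degenerate DAHA. Hence $\bar s_i$, $\pi$ and $x_i$ define an action of that algebra on $M$.

The vector $u$ is an eigenvector for the $x_i$. So the submodule it generates is $\CC[\Aff_n]u$, which is finitely generated over $\CC[\ZZ^n]$. Let $M_l$ be the span of the words of length at most $l$ in $\bar s_i$ and $\pi^{\pm1}$, applied to $u$. By Theorem \ref{thm-support}, $\dim M_l\ge Cl^m$ for some $C>0$. On the other hand, $M_l$ lies in the sum of the generalized weight spaces whose coordinates $y'_1,\dots,y'_n$ belong to $\{v^{2nr}y_j:|r|\le l,\ 1\le j\le n\}$. By B\'ezout's inequality, a variety of dimension $s$ contains $O(l^s)$ such points. Therefore $\dim\cV(I)\ge m$.
\end{proof}

\subsection{The ideal $J$}
Let $J\subset\HH$ be the two-sided ideal generated by $\varepsilon_{N+1}(Y)$. It is graded. Put $R_{n,N}=\HH/J$.

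\begin{lemma}\label{lem-J}
We have $\cV(J)\subset\Sigma$. The quotient $\cO(\Sigma^\circ)$ of the polynomial representation is an $\HH$-module killed by $J$. In particular $J\ne\HH$.
\end{lemma}

\begin{proof}
We have $\pi(p_r)=p_r+(v^{2nr}-1)Y_1^r$. So $\pi$ multiplies the series \eqref{eq-eps} by $(1-v^{n+N}Y_1u)/(1-v^{n-N}Y_1u)$, that is,
$$\pi(\varepsilon_{j+1})+v^{n-N}Y_1\,\pi(\varepsilon_j)=\varepsilon_{j+1}+v^{n+N}Y_1\,\varepsilon_j.$$
If $\varepsilon_j\in J$, then $\varepsilon_{j+1}$ is $\pi$-invariant modulo $J$. But $\pi^n$ multiplies it by $v^{2n(j+1)}\ne1$, so $\varepsilon_{j+1}\in J$. Thus $J$ contains all $\varepsilon_j$ with $j>N$. As $\cV(J)$ is $\pi$-stable, Lemma \ref{lem-Z} gives $\cV(J)\subset\Sigma$.

The set $\Sigma^\circ$ is $\pi$-stable. Let $g$ vanish on it, and let $f\in\cF^+$. The denominator in \eqref{eq-T} is not in $\fp_f$. If $f(i)=i+1$, the numerator is in $\fp_f$. Otherwise $s_ifs_i\in\cF^+$, and so $s_i(g)\in\fp_f$. In both cases $T_ig\in\fp_f$. Hence $\cO(\Sigma^\circ)$ is a module. It is killed by $\varepsilon_{N+1}(Y)$, by Lemma \ref{lem-Z}.
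\end{proof}

Submodules defined by vanishing conditions of this kind were studied by Kasatani \cite{Ka}.

\begin{theorem}\label{thm-simple}
The ideal $J$ is the only proper two-sided ideal $I$ with $\cV(I)\subset\Sigma$. In particular, $R_{n,N}$ is simple.
\end{theorem}

\begin{proof}
Call such an ideal $I$ \emph{small}, and put $\fa=I\cap\Y$. Since $\varphi_{w^{-1}}g\varphi_w=w^{-1}(g)\Delta_w$, we have
\begin{equation}\label{eq-move}
w^{-1}(\fa)\,\Delta_w\subset\fa.
\end{equation}
For $f\in\cF^+$, the factors of \eqref{eq-Delta} lying in $\fp_f$ are the $Y_{f(i)}-t^2Y_i$ with $w(f(i))<w(i)$, by Lemma \ref{lem-patterns}(2). So $\Delta_w\notin\fp_f$ exactly when $wfw^{-1}\in\cF^+$.

\emph{Step 1: for $f\in\cF$, we have $\fa\subset\fp_f$ if and only if $f\in\cF^+$.} The ``only if'' part follows from Lemma \ref{lem-patterns}(2),(3). By Proposition \ref{prop-bound}, $\fa\subset\fp_f$ for some $f\in\cF^+$. Any other element of $\cF^+$ is $wfw^{-1}$ with $\Delta_w\notin\fp_f$, and then \eqref{eq-move} gives $\fa\subset w\fp_f$.

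\emph{Step 2: for $f\in\cF^+$, the ideal $\fa$ generates the maximal ideal of $\Y_{\fp_f}$.} If $n'=1$, then $\fp_f=0$. Otherwise, fix $i$ and take $w$ as in Lemma \ref{lem-patterns}(4). By Step 1, $w^{-1}(\fa)\not\subset\fp_f$, so $\Delta_w\in\fa\Y_{\fp_f}$ by \eqref{eq-move}. In $\Y_{\fp_f}$, the element $\Delta_w$ is a unit multiple of $Y_{f(i)}-t^2Y_i$.

\emph{Step 3: for $f\in\cF^+$, the $(\HH,\Y_{\fp_f})$-bimodule $M_f(I)=(\HH/I)\otimes_\Y\Y_{\fp_f}$ is simple.} Let $K$ be the residue field at $\fp_f$. By Steps 1 and 2, $M_f(I)$ is a nonzero quotient of $\HH\otimes_\Y K$. The $Y_i$, $i\in\ZZ$, are distinct in $K$. So the $\varphi_w\otimes1$ form a $K$-basis of $\HH\otimes_\Y K$, on which $\Y$ acts from the left by the distinct characters $g\mapsto w^{-1}(g)$. A nonzero sub-bimodule of $M_f(I)$ therefore contains a nonzero image of some $\varphi_w\otimes1$. This vector is killed by $\fa$, so $wfw^{-1}\in\cF^+$ by Step 1. Applying $\varphi_{w^{-1}}$ gives $1\otimes\Delta_w$, which generates $M_f(I)$.

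\emph{Step 4: if $I\subset I'$ are small, then $I=I'$.} By Step 3, each surjection $M_f(I)\to M_f(I')$ is an isomorphism. So $(I'/I)\otimes_\Y\Y_{\fp_f}=0$ for $f\in\cF^+$. By Lemma \ref{lem-noeth}, $I'/I$ is a finitely generated left module. Its right annihilator therefore contains an element of $\Y\setminus\fp_f$. This annihilator is a two-sided ideal containing $I$, so by Step 1 it cannot be proper. Hence $I'=I$.

Finally, $J$ is small by Lemma \ref{lem-J}. If $I$ is small then so is $I\cap J$, and Step 4 gives $I=I\cap J=J$.
\end{proof}

\section{The simple quotients and the Euclidean algorithm}\label{sec-euclid}

We now add subscripts $n,N$ to the notation. For $N=0$, put $R_{n,0}=\HH_{n,0}$, $\cF^+_{n,0}=\{1\}$ and $\Sigma^\circ_{n,0}=\Spec\Y$. In all cases $R_{n,N}$ is simple, and hence so is every nonzero corner of it. In particular $\ee_+R_{n,N}\ee_+$ acts faithfully on $\ee_+\cO(\Sigma^\circ)$. For $N\ge1$ this space is $\cO(Z^\circ)$, by Lemma \ref{lem-Z}(3).

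\subsection{Exchanging $n$ and $N$}
Write $X'$, $Y'$ for the generators of $\HH_{N,n}$.

\begin{proposition}\label{prop-dual}
For $n,N\ge1$, there is an isomorphism $\ee_+R_{n,N}\ee_+\cong\ee_+R_{N,n}\ee_+$ under which, for all $r\in\ZZ$,
$$\{Nr\}\,p_r(X)=\{nr\}\,p_r(X'),\qquad\{Nr\}\,p_r(Y)=\{nr\}\,p_r(Y').$$
\end{proposition}

\begin{proof}
Both algebras act faithfully on $\cO(Z^\circ)$. By Proposition \ref{prop-gen}, it suffices to check the two identities on that space. The second is \eqref{eq-Z}.

For the first, let $r>0$, and let $q_1,q_2$ be indeterminates. On the ring $\Lambda$ of symmetric functions, let $B_r(q_1,q_2)$ be the operator which multiplies the Macdonald function $P_\lambda(q_1,q_2^{-1})$ by
$$\sum_{(i,j)\in\lambda}(q_1^{j-1}q_2^{i-1})^r.$$
Consider \eqref{eq-mac} with $t^2=q_2$ and with $q_1$ in place of $v^{2n}$. The eigenvalue of $p_r(X)$ on $P_\lambda$ is $t^{r(1-n)}\sum_{i\le n}(q_1^{\lambda_i}q_2^{i-1})^r$ \cite[VI.4]{M1}. So $B_r$ descends to $n$ variables, and there
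\begin{equation}\label{eq-Br}
t^{r(n-1)}\,p_r(X)=\frac{1-q_2^{nr}}{1-q_2^r}-(1-q_1^r)B_r.
\end{equation}
Applied in a large number of variables, this shows that the matrix entries of $(1-q_1^r)B_r$ are Laurent polynomials. We may therefore specialize to $q_1=v^{2n}$, $q_2=v^{2N}$. Then \eqref{eq-Br} reads
\begin{equation}\label{eq-sym}
\frac{p_r(X)}{\{nr\}}=v^{r(n+N-nN)}\Big(B_r(v^{2n},v^{2N})-\frac{1-v^{2nNr}}{(1-v^{2nr})(1-v^{2Nr})}\Big).
\end{equation}
The scalars on the right are symmetric in $n$ and $N$.

Macdonald duality \cite[VI (5.1)]{M1} says that $p_l\mapsto(-1)^{l-1}\frac{1-a^l}{1-b^l}p_l$ takes $P_\lambda(a,b)$ to a multiple of $P_{\lambda'}(b,a)$. Also $P_\lambda(a,b)=P_\lambda(a^{-1},b^{-1})$, and $B_r$ preserves degree. It follows that the automorphism $\vartheta:p_l\mapsto\frac{\{nl\}}{\{Nl\}}p_l$ satisfies
$$\vartheta\,B_r(v^{2n},v^{2N})=B_r(v^{2N},v^{2n})\,\vartheta.$$
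By \eqref{eq-Z}, we have $g(y)=(\vartheta g)(z)$ on $Z$ for all $g\in\Lambda$. So \eqref{eq-sym} proves the first identity on the image of $\Lambda$ in $\cO(Z^\circ)$.

The ring $\cO(Z^\circ)$ is obtained from this image by inverting $h=e_n(y)^N=e_N(z)^n$; see Lemma \ref{lem-Z}(1). We have $p_r(X)h=v^{2nNr}h\,p_r(X)$, and the same relation holds for $p_r(X')$. This proves the identity for $r>0$. Finally, the involution $(y,z)\mapsto(y^{-1},z^{-1})$ preserves $Z^\circ$. By \eqref{eq-mac}, it conjugates $e_j(X)$ to $e_{n-j}(X)e_n(X)^{-1}=e_j(X^{-1})$, and likewise for $X'$. This gives the case $r<0$.
\end{proof}

\subsection{Subtracting $n$ from $N$}
Now write $X'$, $Y'$ for the generators of $\HH_{n,N-n}$.

\begin{proposition}\label{prop-shift}
For $N\ge n$, there is an isomorphism $\ee_-R_{n,N}\ee_-\cong\ee_+R_{n,N-n}\ee_+$ under which $p_r(X)=v^{rn(n-1)}p_r(X')$ and $p_r(Y)=p_r(Y')$.
\end{proposition}

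\begin{proof}
We use the shift identity for the two polynomial representations:
$$p_r(X)(\delta g)=v^{rn(n-1)}\,\delta\cdot p_r(X')(g),\qquad g\in\Gamma.$$
For generic parameters it says that the antisymmetric Macdonald polynomials for $(q_1,q_2^{-1})$ are multiples of the $\delta P_\lambda(q_1,q_1q_2^{-1})$ \cite[Section 5.8]{M2}. It specializes because both sides are Laurent polynomial in the parameters.

If $f\in\cF^+_{n,N-n}$, then $\pi^nf\in\cF^+_{n,N}$, and the two define the same set of weights. Since $\pi^nf(i)\ge i+n$, Lemma \ref{lem-patterns}(2) shows that $\delta$ does not vanish identically on this set. So $\delta g\mapsto g$ is a well-defined surjection
$$\ee_-\cO(\Sigma^\circ_{n,N})\to\ee_+\cO(\Sigma^\circ_{n,N-n}).$$
It intertwines the generators of Proposition \ref{prop-gen} as stated. We obtain a surjective homomorphism from $\ee_-R_{n,N}\ee_-$ to the nonzero algebra $\ee_+R_{n,N-n}\ee_+$. Its source is simple, so it is an isomorphism.
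\end{proof}

\subsection{The Morita class}
An idempotent is \emph{full} if it generates the unit ideal.

\begin{theorem}\label{thm-morita}
The algebra $R_{n,N}$ is Morita equivalent to $\HH_{m,0}$. Likewise $R^\natural_{n,N}$ is Morita equivalent to $\HH_{m,0}^\natural$, and the induced isomorphism of centers preserves degrees.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop-shift} when $N\ge n$ and Proposition \ref{prop-dual} when $0<N<n$, until $(m,0)$ is reached. This joins $R_{n,N}$ to $\HH_{m,0}$ by a chain of graded isomorphisms between corners. The idempotents have degree zero, and they are full by simplicity. The ideals they generate are graded, so they remain full after twisting.
\end{proof}

\section{The functor, and the equivalence}\label{sec-main}

\subsection{The Schur-Weyl homomorphism}
Let $N\ge2$. The presentations of the elliptic braid groups and the Hecke relation give homomorphisms \cite{J}, \cite[Sections 4 and 7]{JV}, \cite{GJV2}:
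\begin{align*}
GL_N:&\quad\SW:\HH\to A_n,&& T_i\mapsto\bT_i,&& X_i\mapsto v^{-n}\bX_i,&& Y_i\mapsto v^{-n}\bY_i,\\
SL_N:&\quad\SW:\HH^\natural\to A_n,&& T_i\mapsto v\bT_i,&& X_i\mapsto v^{2i-1-n}\bX_i,&& Y_i\mapsto v^{2i-1-n}\bY_i.
\end{align*}
The DAHA acts on $F_n(M)$ through $\SW$. Rescaling all $X_i$, or all $Y_i$, is an automorphism of the DAHA, and we have chosen the scalars to match Proposition \ref{prop-loops}.

\begin{proposition}\label{prop-surj}
For every $n\ge1$ (with $N\mid n$ if $G=GL_N$), the map $\SW$ is surjective.
\end{proposition}

\begin{proof}
The image $B$ is the span of the braids; for $GL_N$ the strand $\det^{-k}$ is kept vertical throughout. Put $s=v$ for $SL_N$ and $s=1$ for $GL_N$. A crossing of two $V$-strands satisfies the skein relation
\begin{equation}\label{eq-skein}
sL_+-s^{-1}L_-=(t-t^{-1})L_0,
\end{equation}
where $L_\pm$ are the two crossings and $L_0$ is the oriented smoothing. A change of framing multiplies a diagram by a nonzero scalar.

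Cut the torus into a square containing the marked points. Every simple module is a summand of a tensor product of copies of $V$ and $V^*$. So $A_n$ is spanned by graphs with one coupon, whose strands across the cuts are colored by $V$. The coupon has equally many incoming and outgoing $V$-strands, so it is a combination of tangles by quantum Schur-Weyl duality \cite{Ji}. Thus $A_n$ is spanned by oriented tangles.

Let $\gamma$ be an oriented closed curve in general position, avoiding the marked points, with a base point. Lift it to a knot which climbs steadily from the base point and then drops back vertically. Let $L(\gamma)\in A_n$ be the union of this blackboard-framed knot with the identity braid, multiplied by $s^{\mathrm{writhe}}$. By changing crossings, we can turn any tangle diagram into a multiple of a product of a braid and elements $L(\gamma)$. By \eqref{eq-skein} and induction on the number of crossings, such products span $A_n$. It remains to show that $L(\gamma)\in B$.

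We use induction on the number of double points of $\gamma$. Assume the claim for curves with fewer double points, and let $[\gamma]$ be the class of $L(\gamma)$ in the vector space $A_n/B$. We make three observations.

(a) \emph{The class $[\gamma]$ does not depend on the base point.} Moving the base point through a double point switches that crossing and no other. The smoothing consists of two ascending knots, one above the other. So by \eqref{eq-skein}, $L(\gamma)$ changes by a multiple of a product $L(\gamma')L(\gamma'')$. Both curves have fewer double points than $\gamma$, so the product lies in $B$.

(b) \emph{A Reidemeister move away from the marked points and the base point multiplies $L(\gamma)$ by a nonzero scalar.} The strands involved lie at different heights, so the move lifts to an isotopy, up to framing.

(c) \emph{Pushing $\gamma$ across a point marked $V$ multiplies $[\gamma]$ by $s^{\pm2}$, where the sign depends only on the side of $\gamma$ from which the point comes.} By (a), we may put the base point just before the piece of $\gamma$ being pushed. Tilt the marked strand so that it crosses this piece. The two positions of $\gamma$ then give the diagrams $L_+$ and $L_-$. In $L_0$, the marked strand runs once along $\gamma$ and meets each crossing first as an undercrossing. So $L_0$ is a multiple of a braid, and the claim follows from \eqref{eq-skein}. For $GL_N$, pushing $\gamma$ across the point $\det^{-k}$ multiplies $L(\gamma)$ by $\q^{\pm2k}=v^{\pm2n}$.

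Suppose $\gamma$ is not null-homologous. Translate it along a generic closed path having intersection number $j\ne0$ with it. Each marked point is crossed $j$ times, counted with sign. For either group, (c) gives $[\gamma]=v^{\pm2nj}[\gamma]$, so $[\gamma]=0$.

Otherwise $\gamma$ is contractible. By \cite{HS,dGS}, it can be made simple by isotopies and Reidemeister moves which never increase the number of double points. By (a)--(c), $[\gamma]$ is a multiple of the class of a curve with fewer double points, or of a small circle. In both cases $[\gamma]=0$.
\end{proof}

\subsection{The image of $F_n$}

\begin{theorem}\label{thm-main}
Let $\q$ not be a root of unity, and let $n\ge1$.
\begin{enumerate}
\item Let $G=GL_N$ and $N\mid n$. Then $\SW$ induces an isomorphism $\HH/(\varepsilon_{N+1}(Y))\cong A_n$, and $F_n:\cC_{GL_N}\to A_n\modu$ is an equivalence.
\item Let $G=SL_N$. Then $\SW$ induces an isomorphism
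$$\HH^\natural\big/\big(\varepsilon_{N+1}(Y),\ \varepsilon_N(X)-1,\ \varepsilon_N(Y)-1\big)\cong A_n,$$
and $F_n:\cC_n\to A_n\modu$ is an equivalence.
\item For $G=SL_N$, the algebra $A_n$ is a product of $d^2$ isomorphic simple algebras, each Morita equivalent to $\TT_m\rtimes\Sym_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $R=R_{n,N}$. By Propositions \ref{prop-loops}, \ref{prop-nonzero} and \ref{prop-surj}, $A_n$ is a nonzero quotient of $R$ in the $GL$ case, and of $R^\natural$ in the $SL$ case. For $GL_N$, the isomorphism follows from Theorem \ref{thm-simple}.

For $SL_N$, put $\overline R=R^\natural/(\varepsilon_N(X)-1,\varepsilon_N(Y)-1)$. It surjects onto $A_n$ by Proposition \ref{prop-loops}. Let $C$ be the quotient of $\ee_+R^\natural\ee_+$ by the relations $\varepsilon_N(X)\ee_+=\varepsilon_N(Y)\ee_+=\ee_+$. We have surjections
\begin{equation}\label{eq-chain}
C\to\ee_+\overline R\ee_+\to\ee_+A_n\ee_+.
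\end{equation}
The last algebra is nonzero, because $\ee_+$ is full in $R^\natural$.

Proposition \ref{prop-dual} takes $\varepsilon_N(X)\ee_+$ and $\varepsilon_N(Y)\ee_+$ to $X_1'\cdots X_N'\ee_+$ and $Y_1'\cdots Y_N'\ee_+$. So by Section \ref{sec-twist} they are central units of $\ee_+R^\natural\ee_+$, of degrees $(N,0)$ and $(0,N)$. By Theorem \ref{thm-morita} and Lemma \ref{lem-base}, they correspond to nonzero multiples of $\xi^d$ and $\eta^d$. Hence $C$ is Morita equivalent to
$$\HH_{m,0}^\natural/(\xi^d-\alpha,\ \eta^d-\beta)\ \cong\ (\TT_m\rtimes\Sym_m)^{\times d^2}$$
for some $\alpha,\beta\in\CC^\times$.

Pairs of $N$th roots of unity act on $C$ through the grading. A pair $(\zeta,\zeta')$ multiplies $\xi$ by $\zeta^m$ and $\eta$ by $\zeta'^m$. So this group permutes the $d^2$ simple factors of $C$ transitively. It acts compatibly on $A_n$, which is graded by the class of a ribbon graph in $H_1(T^2;\ZZ/N)$. The kernel of \eqref{eq-chain} is thus a proper invariant ideal, and so it is zero. Since $\ee_+$ is full, we conclude that $\overline R\cong A_n$, and (3) follows.

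It remains to prove the equivalences. Let $l\ge n$ with $l\equiv n\bmod N$. Then $\VV_n$ is a summand of $\VV_l$, cut out by an idempotent of the finite Hecke algebra. This idempotent is nonzero in $A_l$, because $A_n\ne0$. So it is nonzero in the simple algebra $R_{l,N}$, and hence it is full in $R_{l,N}$, in $R_{l,N}^\natural$ and in $A_l$. Therefore, in the skein category, $\VV_l$ is a summand of a finite sum of copies of $\VV_n$. Every simple module of the same degree as $\VV_n$ is a summand of such a $\VV_l$. So $\VV_n$ represents a compact projective generator of $\cC_{GL_N}$, respectively $\cC_n$, and evaluation at $\VV_n$ is an equivalence.
\end{proof}

\begin{example}
For $n=1$ we have $\HH^\natural=\CC[X^{\pm1},Y^{\pm1}]$, $\varepsilon_{N+1}=0$ and $\varepsilon_N(Y)=Y^N$. So $A_1=\CC[X,Y]/(X^N-1,Y^N-1)$. For $N=2$ this recovers the four cuspidal modules of \cite{GJV1,GJV2}. More generally, if $\gcd(n,N)=1$, then $A_n$ is a product of $N^2$ matrix algebras.
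\end{example}

\subsection{Consequences}
We first return to the setting of \cite{JV}. Category $\cO$ consists of the finitely generated $\HH$-modules on which $\Y$ acts locally finitely.

\begin{corollary}\label{cor-rect}
Let $n=kN$.
\begin{enumerate}
\item For either group, the kernel of $\SW$ is the annihilator of the rectangular representation $F_n(\cO_\q(G))$.
\item An irreducible $\HH$-module in Category $\cO$ has the form $F_n(M)$ with $M\in\cC_{GL_N}$ if and only if all its weights are juggling weights. In that case $M$ is irreducible and unique up to isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $d=1$, so $A_n$ is simple and acts faithfully on any nonzero module. This gives (1).

For (2), a module killed by $J$ has its weights in $\cV(J)\subset\Sigma$. Conversely, let $L$ be irreducible in Category $\cO$, with weights in $\Sigma$. As in the proof of Proposition \ref{prop-bound}, its generalized weight spaces have dimension at most $n!$. So a power of the ideal of $\Sigma$ kills $L$. By Theorem \ref{thm-simple}, the annihilator of $L$ is $J$. Now apply Theorem \ref{thm-main}(1).
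\end{proof}

Finally we obtain \cite[Conjecture 1.11]{GJV2}. The conjecture does not specify the quantum parameter of the smaller groups. We find $\q^{1/d}$, so that $v$ is the same for every summand. Let $\mathrm{SkAlg}_{SL_m}(\q)$ denote the skein algebra $A_0$ of the torus, which is $\CC$ for $m=1$, and let $\phi$ be Euler's function.

\begin{corollary}\label{cor-springer}
For every $\q$ which is not a root of unity, there is an equivalence
$$\cC_{SL_N}\ \simeq\ \bigoplus_{d\mid N}\Big(\mathrm{SkAlg}_{SL_{N/d}}(\q^{1/d})\modu\Big)^{\oplus d^2\phi(d)}.$$
\end{corollary}

\begin{proof}
There are $\phi(d)$ classes $a\in\ZZ/N$ with $\gcd(a,N)=m=N/d$. By Theorem \ref{thm-main}, each contributes $d^2$ copies of $(\TT_m\rtimes\Sym_m)\modu$. For $m=1$ this algebra is $\CC$. For $m\geq2$, apply the theorem to $SL_m$ with quantum parameter $v^m=\q^{1/d}$. It identifies $(\TT_m\rtimes\Sym_m)\modu$ with the degree zero summand for that group. The last paragraph of the proof of Theorem \ref{thm-main} also applies to $n=0$, so this summand is $\mathrm{SkAlg}_{SL_m}(\q^{1/d})\modu$.
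\end{proof}

\begin{thebibliography}{BCMN}
\bibitem[BS]{BS} P. Baumann, F. Schmitt, \emph{Classification of bicovariant differential calculi on quantum groups (a representation-theoretic approach)}, Comm. Math. Phys. 194 (1998).
\bibitem[BBJ1]{BBJ1} D. Ben-Zvi, A. Brochier, D. Jordan, \emph{Integrating quantum groups over surfaces}, J. Topol. 11 (2018).
\bibitem[BBJ2]{BBJ2} D. Ben-Zvi, A. Brochier, D. Jordan, \emph{Quantum character varieties and braided module categories}, Selecta Math. 24 (2018).
\bibitem[BEG]{BEG} Yu. Berest, P. Etingof, V. Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. (2003).
\bibitem[BE]{BE} R. Bezrukavnikov, P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009).
\bibitem[BCMN]{BCMN} L. Bittmann, A. Chandler, A. Mellit, C. Novarini, \emph{Type $A$ DAHA and doubly periodic tableaux}, arXiv:2110.03258.
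\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg, H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018).
\bibitem[BEGW]{BEGW} J. Buhler, D. Eisenbud, R. Graham, C. Wright, \emph{Juggling drops and descents}, Amer. Math. Monthly 101 (1994).
\bibitem[CEE]{CEE} D. Calaque, B. Enriquez, P. Etingof, \emph{Universal KZB equations: the elliptic case}, Progr. Math. 269, Birkh\"auser, 2009.
\bibitem[Ch]{Ch} I. Cherednik, \emph{Double affine Hecke algebras}, Cambridge University Press, 2005.
\bibitem[Co]{Co} J. Cooke, \emph{Excision of skein categories and factorisation homology}, Adv. Math. 414 (2023).
\bibitem[dGS]{dGS} M. de Graaf, A. Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B 70 (1997).
\bibitem[Et]{Et} P. Etingof, \emph{Cherednik and Hecke algebras of varieties with a finite group action}, Mosc. Math. J. 17 (2017).
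\bibitem[EGL]{EGL} P. Etingof, E. Gorsky, I. Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, arXiv:1304.3412.
\bibitem[GJS]{GJS} S. Gunningham, D. Jordan, P. Safronov, \emph{The finiteness conjecture for skein modules}, Invent. Math. 232 (2023).
\bibitem[GJV1]{GJV1} S. Gunningham, D. Jordan, M. Vazirani, \emph{Quantum character theory}, arXiv:2309.03117.
\bibitem[GJV2]{GJV2} S. Gunningham, D. Jordan, M. Vazirani, \emph{Skeins on tori}, arXiv:2409.05613.
\bibitem[HS]{HS} J. Hass, P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994).
\bibitem[Ji]{Ji} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang-Baxter equation}, Lett. Math. Phys. 11 (1986).
\bibitem[J]{J} D. Jordan, \emph{Quantum $D$-modules, elliptic braid groups, and double affine Hecke algebras}, arXiv:0805.2766.
\bibitem[JV]{JV} D. Jordan, M. Vazirani, \emph{The rectangular representation of the double affine Hecke algebra via elliptic Schur-Weyl duality}, arXiv:1708.06024.
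\bibitem[Ka]{Ka} M. Kasatani, \emph{Subrepresentations in the polynomial representation of the double affine Hecke algebra of type $GL_n$ at $t^{k+1}q^{r-1}=1$}, arXiv:math/0501272.
\bibitem[Lo]{Lo} I. Losev, \emph{Completions of symplectic reflection algebras}, Selecta Math. 18 (2012).
\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).
\bibitem[M1]{M1} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[M2]{M2} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.
\bibitem[Mon]{Mon} S. Montgomery, \emph{Fixed rings of finite automorphism groups of associative rings}, Lecture Notes in Math. 818, Springer, 1980.
\bibitem[Mor]{Mor} H. R. Morton, \emph{Skein theory and the Murphy operators}, J. Knot Theory Ramifications 11 (2002).
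\bibitem[MS]{MS} H. R. Morton, P. Samuelson, \emph{DAHAs and skein theory}, arXiv:1909.11247.
\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \emph{From double affine Hecke algebras to quantized affine Schur algebras}, arXiv:math/0307047.
\bibitem[Wi]{Wi} S. Wilcox, \emph{Supports of representations of the rational Cherednik algebra of type $A$}, arXiv:1012.2585.
\end{thebibliography}
\end{document}
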